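\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Solving the Cahn-Hilliard Equation in One, Two and Three Dimensions at a Cost Proportional to the Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spinodal decomposition and coarsening are commonly simulated with the Cahn-Hilliard equation, whose thin interfaces require a fine grid. Gradient stable schemes allow large time steps, but on a grid of $N^d$ points every step costs at least $N^d$ operations. Adaptive meshes are observed to be cheaper, although no general guarantee seems to be known. We present a conservative finite difference method with free boundary conditions, for the double-well potential with the usual quadratic continuation at large amplitudes. We prove that it is gradient stable for every time step and that it reproduces each step of the uniform grid scheme to any prescribed tolerance. After an initial layer, the cost of a step is bounded by the free energy in lattice units, up to powers of logarithms and of the number of points across an interface. The bound holds for all initial data and through all topological changes. When the interfacial area is bounded, it lowers the cost from $N^d$ to $N^{d-1}$, up to the same factors.
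\end{abstract}

\maketitle

\section{Introduction}

A binary mixture quenched below its critical temperature separates into domains of two phases. The domains then grow, and the interfaces between them fill an ever smaller part of the sample~\cite{Bray}. The standard model of this process is the Cahn-Hilliard (CH) equation~\cite{CH},
\begin{equation}
\partial_tu=\nabla^2\big(f(u)-\varepsilon^2\nabla^2u\big),\qquad f=V',
\label{CH}
\end{equation}
where $V$ is a double-well potential and $\varepsilon\ll1$ is the interface width. Its numerical solution is expensive for two reasons. Stiffness limits the time step, and resolving the interfaces takes a grid of $N^d\ge\varepsilon^{-d}$ points on the unit cube.

The first difficulty is addressed by treating the contractive part of $V$ implicitly and the expansive part explicitly~\cite{ES,Eyre,VLR}. De Mello and da Silveira Filho~\cite{MS} combined a linearized form of this splitting with free boundary conditions. From simulations they reported gradient stability at large time steps in one, two and three dimensions. Gradient stability has since been proved for stabilized linear schemes~\cite{HLT,SY,LQT} and for schemes of higher order~\cite{FTY,FSY}. On a uniform grid all of these need at least $N^d$ operations per step.

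The second difficulty is usually met by refining the mesh only near the interfaces. Provatas, Goldenfeld and Dantzig~\cite{PGD} observed, for a solidification model, that the work then scales with the length of the interface. Adaptive CH solvers are built on the same expectation~\cite{WKL,CR,Mao}. The available theory does not establish it. A posteriori estimates~\cite{FW} control the error on a given mesh, but not the size of that mesh. Optimality theorems for adaptive methods~\cite{CDD,BPS} compare with the best approximation of a fixed problem, and do not say how its size depends on $\varepsilon$. Fast solvers on trees~\cite{ABGV,Wang} have a cost proportional to the tree, whose size is known only after the computation.

A proof has two obstacles to overcome. The bulk is not constant, since it carries the diffusion field that drives the coarsening, including the traces of interfaces that have disappeared. Also, each coarsening of the mesh creates a rough error, which could call for new refinement at later steps.

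The goal of this paper is a method that keeps the properties sought in Ref.~\cite{MS} and whose cost is bounded a priori by the free energy. To our knowledge, this is the first bound below the number of grid points per step that holds for general data. We assume nothing about the shape or the motion of the interfaces. The uniform grid scheme~\cite{HLT,SY} and the multilevel representation of operators~\cite{BCR,ABGV} are known. Deducing smoothness from small local energy is a classical idea~\cite{CKN}, and weighted energies have been used for the CH equation before~\cite{PZ}. The new elements are a refinement rule with memory, variables in which coarsening is stable, and the resulting operation count.

\section{The Properties of the Cahn-Hilliard Equation}

We consider Eq.~(\ref{CH}) on the unit cube in dimension $d\le3$, with the free boundary conditions $\partial_\nu u=\partial_\nu\nabla^2u=0$. The mass $\int u$ is then conserved and the free energy
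\[
F(u)=\int\Big(\frac{\varepsilon^2}{2}|\nabla u|^2+V(u)\Big)\,dx
\]
does not increase. A scheme is \emph{gradient stable} if the discrete form of $F$ does not increase.

We use a cell-centered grid with spacing $h=1/N\le\varepsilon$, where $N$ is a power of two, and a time step $K$. The boundary conditions are imposed by mirror reflection. Grid functions thus become even functions on a periodic lattice of side $2N$. Every operation below commutes with the reflections, so we work on this lattice throughout. Distances are taken in the maximum norm, in lattice units. We write $\|v\|^2=\sum_xv_x^2$, and $\|v\|_Q$ when the sum is restricted to a set $Q$. Note that $\max|v|\le\|v\|$ and $\|vw\|\le\|v\|\,\|w\|$.

From now on $\nabla$ is the difference along an edge, and $\Lambda=\nabla^{T}\nabla$ is $-h^2$ times the centered Laplacian. Its spectrum lies in $\{0\}\cup[4N^{-2},4d]$. We set
\[
a=\varepsilon/h\ge1,\qquad \kappa=K/h^2,\qquad
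E(u)=\sum_xV(u_x)+\frac{a^2}{2}\|\nabla u\|^2 .
\]
Then $E$ is $2^dh^{-d}$ times the discrete free energy. For a phase separated state with the usual interface profile, it is comparable to the number of sites inside the interfaces.

As in Ref.~\cite{SY}, we take $V=(u^2-1)^2/4$ for $|u|\le M$, with $M\ge2$, and continue it quadratically as a $C^2$ function. The pure quartic is discussed in Sec.~\ref{dims}. With $S=3M^2$ we have
\begin{equation}
-1\le f'\le S,\qquad f^2\le2SV,\qquad V\ge\tfrac14(|u|-1)^2 .
\label{pot}
\end{equation}
The middle inequality follows from $0\le V(u-f/S)\le V-f^2/2S$.

Our analysis uses a splitting of Eyre's type in which the expansive part acts only inside the interfaces:
\begin{equation}
f=f_c-b,\qquad b(u)=\int_0^u\max\{-f'(t),0\}\,dt .
\label{split}
\end{equation}
Here $0\le f_c'\le S$ and $0\le b'\le1$, and $b$ is constant on each of the half lines $\pm u\ge1/\sqrt3$.

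\section{The Discretization Method}

\subsection{The scheme on the uniform grid}

Ref.~\cite{MS} replaces $f$ by $(U^n)^2U^{n+1}-U^n$. This choice is not gradient stable for all data and time steps. Near a constant state $c$, an eigenmode of $\Lambda$ with eigenvalue $\lambda$ is multiplied at each step by
\[
\frac{1-\kappa\lambda(2c^2-1)}{1+\kappa\lambda(c^2+a^2\lambda)} .
\]
This is less than $-1$ when $\kappa\lambda(c^2-1-a^2\lambda)>2$. Since $V''(c)>0$ in that case, a small perturbation of this form gains energy.

We therefore start from the stabilized scheme~\cite{HLT,SY}. Its step $v=\Phi(u)$ is defined by
\begin{equation}
v-u=-\kappa\Lambda\mu,\qquad \mu=a^2\Lambda v+f(u)+S(v-u).
\label{scheme}
\end{equation}
Equivalently,
\[
\Phi(u)=u-A\big(a^2\Lambda u+f(u)\big),\qquad
A=\frac{\kappa\Lambda}{1+S\kappa\Lambda+\kappa a^2\Lambda^2}.
\]
We have $0\le A(S+a^2\Lambda)\le1$, so $\Phi$ has Lipschitz constant at most $2$. Taylor's formula gives
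\begin{equation}
E(v)-E(u)\le\langle\mu,v-u\rangle-\frac S2\|v-u\|^2\le-\frac S2\|v-u\|^2 .
\label{decay}
\end{equation}

\subsection{The tree}

Fix a tolerance $0<\delta<1$, a number of steps $n_*$ and an initial state $U^0$. All parameters of the method are powers of the integer
\begin{equation}
L=\Big\lceil L_0+S+a+\log\frac{Nn_*(1+E(U^0))(1+1/\kappa)}{\delta}\Big\rceil ,
\label{L}
\end{equation}
where $L_0$ is a large absolute constant. The letter $C$ will denote absolute constants, independent of $L_0$.

A \emph{tree} $\mathcal T$ is a set of dyadic cubes of side $\ell\ge2$ that contains the parent of each of its members. Its \emph{leaves} are the maximal dyadic cubes not in $\mathcal T$, and may be single sites. Let $P_{\mathcal T}$ be the orthogonal projection onto the grid functions that are, on each leaf, polynomials of degree at most $p=L^4$ in each variable. Such a function is stored in $L^C(1+|\mathcal T|)$ numbers. Below, ``polynomial'' refers to this degree unless another is indicated.

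For a dyadic cube $Q$ of side $\ell$, let $Q^+$ be the set of sites within distance $L^9\ell$ of $Q$, and let
\[
W(\ell)=L^{18}\lceil\ell^2/\kappa\rceil .
\]
Put $U^{-1}=U^0$. We call $Q$ \emph{cold at time} $m$ if, for one sign $\sigma=\pm1$,
\begin{equation}
\|U^m-\sigma\|_{Q^+}\le L^{-2}\quad\text{and}\quad\|U^{m-1}-\sigma\|_{Q^+}\le L^{-2},
\label{cold}
\end{equation}
and \emph{hot} otherwise. A cube of side $\ell\ge2$ belongs to $\mathcal T_n$ if $n<W(\ell)$, or if it was hot at some time in $[n-W(\ell),n]$. Thus a cube stays refined until diffusion has had time to smooth it. The parent of a hot cube is hot and $W$ is nondecreasing, so $\mathcal T_n$ is a tree.

\subsection{The time step}

Let $u_{\rm av}$ be the mean of $U^0$, and let $A^{-1/2}$ vanish on constants. We evolve the variable $y=A^{-1/2}u$, in which $\Phi$ is a gradient descent step of unit length. Start from $y^0=A^{-1/2}U^0$. At step $n$, form $\mathcal T_n$, put $P=P_{\mathcal T_n}$, and compute
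\begin{align}
\hat U^n&=u_{\rm av}+PA^{1/2}y^n,\nonumber\\
y^{n+1}&=P(1-a^2\Lambda A)y^n-PA^{1/2}Pf(\hat U^n),\label{step}\\
U^{n+1}&=u_{\rm av}+PA^{1/2}y^{n+1}.\nonumber
\end{align}
The products of $P$ with functions of $\Lambda$ are evaluated approximately, by the procedure of Lemma~\ref{fast}. A constant is then added to $U^{n+1}$ to make its mean exactly $u_{\rm av}$. If $\|U^{n+1}-U^n\|\le\delta/2$, we discard $U^{n+1}$, set $U^m=U^n$ for all $m>n$, and stop. No nonlinear equation is solved at any stage.

\section{The Results of the Analysis}

We count exact operations on real numbers.

\begin{theorem}
Let $d\le3$ and $h\le\varepsilon$. For every initial state $U^0$, every time step $K>0$ and all $0\le n<n_*$, the method has the following properties.
\begin{itemize}
\item[(a)] It conserves mass exactly: $\sum_xU^{n+1}_x=\sum_xU^n_x$.
\item[(b)] It is gradient stable: $E(U^{n+1})\le E(U^n)-\frac S4\|U^{n+1}-U^n\|^2$.
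\item[(c)] It reproduces the uniform grid step: $\|U^{n+1}-\Phi(U^n)\|\le\delta$.
\item[(d)] After a single preparation costing $L^CN^d$ operations, the work and the storage of step $n$ are at most
\begin{equation}
L^C\Big[1+E\big(U^{\lfloor n/2\rfloor}\big)+\frac{N^d}{(1+n\min\{\kappa,1\})^{d/2}}\Big].
\label{cost}
\end{equation}
\end{itemize}
\end{theorem}

The last term of Eq.~(\ref{cost}) is an initial layer, during which the roughness of $U^0$ is smoothed out. The proof occupies the next four subsections. We call a quantity \emph{negligible} if it is at most $e^{CL}2^{-L^2}$. By Eq.~(\ref{L}), the numbers $N$, $n_*$, $E(U^0)$, $1/\kappa$ and $1/\delta$ are at most $e^L$, while $a,S\le L$.

\subsection{Functions of the Laplacian}

A grid function has \emph{bandwidth} $k$ if it is a combination of waves $e^{i\xi\cdot x}$ with $|\xi|_\infty\le k$. Bandwidths add under products and are preserved by functions of $\Lambda$. Let $P_\ell$ project onto the functions that are polynomials on each dyadic cube of side $\ell$. Then
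\begin{equation}
\text{bandwidth }1/\ell\ \text{ and }\ \|v\|\le e^{L^4}\quad\Longrightarrow\quad\|(1-P_\ell)v\|\ \text{is negligible}.
\label{poly}
\end{equation}
Indeed, on such a cube the Taylor polynomial of degree $p$ approximates each wave within $d^{p+1}/(p+1)!\le e^{-2L^4}$. The moduli of the coefficients of the waves sum to at most $\|v\|$.

Call $\psi(\lambda)$ \emph{admissible} if it is holomorphic on
\[
\Sigma=\{|\arg\lambda|<\pi/4,\ N^{-2}<|\lambda|<16d\},
\]
real for real $\lambda$, and bounded by $e^{CL}$ on $\Sigma\cup\{0\}$. We will need the amplification factor at the bottom of a well,
\[
\rho=1-A(2+a^2\lambda)=\frac{1+(S-2)\kappa\lambda}{1+S\kappa\lambda+\kappa a^2\lambda^2}.
\]
On $\Sigma$, the angle between any two of $1$, $\lambda$, $\lambda^2$ is below $\pi/2$. Adding further terms to a positive combination of them therefore cannot decrease its modulus. Hence $|\rho|$, $|SA|$ and $|a^2\lambda A|$ are at most $1$. Also $|A^{-1}|\le e^{CL}$. So $A^{\pm1/2}$, $1-a^2\lambda A$ and all the $A\rho^j$ are admissible, uniformly in $j$.

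\begin{lemma}\label{nearfar}
Let $\psi$ be admissible and let $r\ge L^6$ be an integer. Then $\psi(\Lambda)=\psi^{\rm near}+\psi^{\rm far}+\psi^{\rm err}$, where all three are functions of $\Lambda$. The operator $\psi^{\rm near}$ couples only sites within distance $r$, every function in the range of $\psi^{\rm far}$ has bandwidth $L^3/r$, and $\|\psi^{\rm err}\|$ is negligible. Moreover $\|\psi^{\rm far}\|\le\|\psi(\Lambda)\|$ and $\|\psi^{\rm near}\|\le\|\psi(\Lambda)\|+\|\psi^{\rm err}\|$.
\end{lemma}

\noindent\emph{Proof.} If $r\ge N$, take $\psi^{\rm near}=\psi(\Lambda)$. Otherwise write $\lambda=4d\sin^2(\theta/2)$, and put $q=L^2$ and $\theta_0=C_1q/r$, with $C_1$ chosen below. We use a standard cutoff~\cite{Hor}. Convolve the indicator function of $|\theta|\le3\theta_0/2$ with $q$ normalized centered boxes of length $\theta_0/q$, and extend periodically. The result $\chi$ takes values in $[0,1]$, equals $1$ for $|\theta|\le\theta_0$, and vanishes for $2\theta_0\le|\theta|\le\pi$. It satisfies $|\chi^{(j)}|\le(2q/\theta_0)^j$ for $j\le q$.

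For $\theta_0\le|\theta|\le\pi$, the disc of radius $\theta_0/10$ about $\theta$ is mapped into $\Sigma$. The estimates of Cauchy and the rule of Leibniz then give
\[
\big|\partial_\theta^q[(1-\chi)\psi]\big|\le e^{CL}(C_2q/\theta_0)^q
\]
with an absolute constant $C_2$. Take $C_1=2C_2$. The $j$th Fourier coefficient of $(1-\chi)\psi$ is then at most $e^{CL}(r/2j)^q$, and the terms with $j>r$ have a negligible sum. They define $\psi^{\rm err}$. The other terms form a polynomial of degree $r$ in $\lambda$, which is $\psi^{\rm near}$. Finally $\psi^{\rm far}=\chi\psi$ vanishes unless $\lambda\le4d\theta_0^2$. A wave $\xi\in(-\pi,\pi]^d$ has $\lambda\ge4|\xi|^2/\pi^2$, which gives the bandwidth. $\square$

The next lemma is the non-standard form of Ref.~\cite{BCR}, adapted to our operators.

\begin{lemma}\label{fast}
Let $\psi$ be admissible. After a preparation costing $L^CN^d$ operations, the following holds for any trees $\mathcal T,\mathcal T'$ and any $v=P_{\mathcal T'}v$ with $\|v\|\le e^{CL}$. The function $P_{\mathcal T}\psi(\Lambda)v$ can be computed with negligible error in $L^C(1+|\mathcal T|+|\mathcal T'|)$ operations.
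\end{lemma}

\noindent\emph{Proof.} Put $D_\ell=P_{\ell/2}-P_\ell$. Since $P_1=1$, we can sum over dyadic $\ell$ to get
\[
\psi=P_{2N}\psi P_{2N}+\sum_{2\le\ell\le2N}\big(D_\ell\psi P_{\ell/2}+P_\ell\psi D_\ell\big).
\]
View the term with index $\ell$ as a block matrix over the cubes of side $\ell$, and apply Lemma~\ref{nearfar} with $r=L^6\ell$. By Eq.~(\ref{poly}), $D_\ell\psi^{\rm far}$ and its adjoint are negligible. All blocks between cubes more than $r$ apart are therefore negligible, and we drop them. By translation invariance the remaining blocks have $L^C$ distinct entries, which we tabulate once by fast Fourier transforms.

Only cubes of $\mathcal T$ contribute to $P_{\mathcal T}D_\ell$, and $D_\ell v$ is supported on cubes of $\mathcal T'$. So only $L^C(1+|\mathcal T|+|\mathcal T'|)$ blocks are needed. Their inputs are the polynomial projections of $v$ on dyadic cubes. These come from one upward pass through $\mathcal T'$, or from restricting the polynomial of a leaf. Their outputs are polynomials on single dyadic cubes. An output inside a leaf of $\mathcal T$ is projected on that leaf. The others are accumulated on the cubes of $\mathcal T$ and passed down once. Each of these operations costs $L^C$, since the depth of a tree is at most $CL$. $\square$

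\subsection{Smoothness in the bulk}

We now show that a solution which has stayed near one well is locally a polynomial, whatever happens elsewhere.

\begin{lemma}\label{smooth}
Let $Q$ be a dyadic cube of side $\ell$, and let $W=W(\ell)\le n\le n_*$. Suppose that
\[
z^{m+1}=z^m-A(a^2\Lambda z^m+s^m),\qquad n-W\le m<n,
\]
with $\|z^m\|,\|s^m\|\le e^{CL}$ and $s^m=f(z^m)$ on $Q^+$. Suppose also that, for a fixed $\sigma=\pm1$, we have $\|z^m-\sigma\|_{Q^+}\le2L^{-2}$ for $n-W\le m\le n$. Let $s$ be any function with $\|s\|\le e^{CL}$ that equals $f(z^n)$ on $Q^+$. Then, for every admissible $\psi$, both $\psi(\Lambda)z^n$ and $\psi(\Lambda)s$ differ negligibly from polynomials on $Q$.
\end{lemma}

\noindent\emph{Proof.} Put $q=L^2$, $r=L^6\ell$ and $W_0=L^3\lceil r^2/\kappa\rceil$, so that $(q+1)W_0\le W$. Let $w^m=z^m-\sigma$, $g^m=s^m-2w^m$ and $G_j=A\rho^j$. Then $w^{m+1}=\rho w^m-Ag^m$, and hence
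\begin{equation}
w^m=\rho^{W_0}w^{m-W_0}-\sum_{j=0}^{W_0-1}G_jg^{m-1-j},\qquad n-qW_0\le m\le n .
\label{duhamel}
\end{equation}
On $Q^+$ we have $g^m=g(w^m)$, where $g(w)=3\sigma w^2+w^3$.

\emph{Separating the far field.} For real $\lambda\ge0$ we have
\[
0\le\rho\le1,\qquad A\le\frac{1-\rho}{2},\qquad 1-\rho\ge\frac{\min\{\kappa\lambda,1\}}{S}.
\]
Thus $\rho^{W_0}\le e^{-L^2}$ for $\lambda\ge r^{-2}$, and $\|G_j\|\le1/(2j+2)$. Split each $G_j$ by Lemma~\ref{nearfar}. Collect in $\phi^m$ the far parts of Eq.~(\ref{duhamel}) and the modes of its first term with $\lambda<r^{-2}$. This gives
\begin{equation}
w=\phi+\mathcal Gg+\text{negligible},\qquad(\mathcal Gv)^m=-\sum_{j<W_0}G_j^{\rm near}v^{m-1-j}.
\label{fixed}
\end{equation}
Here $\phi^m$ has bandwidth $L^3/r$ and norm at most $e^{CL}$. Also $\sum_j\|G_j^{\rm near}\|\le1+\log W_0\le2L$.

For $0\le i\le q+1$, let $Q_i\subset Q^+$ be the set of sites within distance $(i+1)r$ of $Q$, and define
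\[
|v|_i=\max_{n-iW_0\le m\le n}\|v^m\|_{Q_i}.
\]
These seminorms satisfy $|vv'|_i\le|v|_i|v'|_i$ and $|\mathcal Gv|_i\le2L|v|_{i+1}$. Since $|w|_{q+1}\le2L^{-2}$, Eq.~(\ref{fixed}) shows that $|\phi|_q\le3L^{-2}$.

\emph{Expanding in the far field.} For complex $\zeta$, define $v_0=0$ and $v_{i+1}=\zeta\phi+\mathcal Gg(v_i)$ for $i<q$. If $|\zeta|\le2$, induction gives $|v_i|_{q-i}\le7L^{-2}$. On this ball $g$ has Lipschitz constant $CL^{-2}$. So for $\zeta=1$,
\[
|v_{i+1}-w|_{q-i-1}\le\tfrac12|v_i-w|_{q-i}+\text{negligible},
\]
and $|v_q-w|_0$ is negligible.

Expand $v_q=\sum_j\zeta^jc_j$. Cauchy's estimate on $|\zeta|=2$ gives $|c_j|_0\le2^{-j}$. Therefore $w^\flat=\sum_{j\le q}c_j^n$, where the superscript is the time, differs negligibly from $w^n$ on $Q_0$. The coefficient $c_j$ is built from $j$ factors of $\phi$ by products and functions of $\Lambda$, so it has bandwidth $jL^3/r$. For $|\zeta|\le L^{-2}/(1+\max_m\|\phi^m\|)$, the same induction applies with norms over the whole lattice and bounds $v_q$ by $1$. Hence $\|c_j^n\|\le e^{CLj}$.

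It follows that $\sigma+w^\flat$ and $2w^\flat+g(w^\flat)$ have bandwidth $3qL^3/r\le1/\ell$ and norm at most $e^{CL^3}$. On $Q_0$ they differ negligibly from $z^n$ and $s$, respectively.

\emph{Applying $\psi$.} Let $v$ be $z^n$ or $s$, and let $v^\flat$ be its approximation. By Lemma~\ref{nearfar},
\[
\psi(\Lambda)v=\big[\psi^{\rm near}v^\flat+\psi^{\rm far}v\big]+\psi^{\rm near}(v-v^\flat)+\psi^{\rm err}v .
\]
The bracket satisfies the hypotheses of Eq.~(\ref{poly}). The other two terms are negligible on $Q$. $\square$

\subsection{Accuracy and gradient stability}\label{acc}

Lemma~\ref{smooth} cannot be applied to $U^n$, which contains the rough errors of the earlier projections. We apply it to an auxiliary sequence, which is never computed. This sequence solves the contractive part of the scheme exactly and takes the expansive part from the computed solution:
\begin{equation}
z^{m+1}=z^m-A(a^2\Lambda z^m+s^m),\qquad s^m=f_c(z^m)-b(\hat U^m),\qquad z^0=U^0 .
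\label{aux}
\end{equation}
Its mean is $u_{\rm av}$. With $Y^m=A^{-1/2}z^m$ we have
\[
z^m=u_{\rm av}+A^{1/2}Y^m,\qquad Y^{m+1}=(1-a^2\Lambda A)Y^m-A^{1/2}s^m .
\]

Let $\eta=e^{-L^2/2}$, which exceeds any negligible quantity for large $L_0$. We prove by induction, until the method stops, that the energy does not increase and that
\begin{equation}
\|y^m-Y^m\|\le m\eta,\qquad\|U^m-z^m\|\le(m+1)\eta,\qquad\|\hat U^m-z^m\|\le(m+1)\eta .
\label{ind}
\end{equation}
Assume the first two bounds and the energy decay up to time $n$, and the third bound for $m<n$. This is true for $n=0$. By Eq.~(\ref{pot}) the energy controls $\|U^m\|$. So all the functions involved have norm at most $e^{CL}$, with $C$ independent of $n$. Note also that $(n+2)\eta\le e^{-L^2/3}$.

\emph{The auxiliary sequence is resolved.} Let $Q$ be a leaf of $\mathcal T_n$ of side $\ell\ge2$. Then $n\ge W(\ell)$, and $Q$ is cold at all times in $[n-W(\ell),n]$. The sign in Eq.~(\ref{cold}) is the same throughout, because consecutive tests share a time level. By Eq.~(\ref{ind}), $\|z^m-\sigma\|_{Q^+}\le2L^{-2}$ at these times, and $|\hat U^m-\sigma|\le3L^{-2}$ on $Q^+$ if $m<n$. Since $b$ is constant near $\sigma$, we get $s^m=f(z^m)$ on $Q^+$ for $m<n$.

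Lemma~\ref{smooth} now applies to every such leaf, and single sites need no approximation. Hence $(1-P)z^n$ is negligible. Up to a negligible error,
\[
\hat U^n-z^n=PA^{1/2}(y^n-Y^n)-(1-P)z^n ,
\]
which gives the third bound for $m=n$. In particular $s^n=f(z^n)$ on $Q^+$, and $\beta=b(\hat U^n)$ is constant on each leaf. Thus $P\beta=\beta$.

Both $z^{n+1}$ and $Y^{n+1}$ are sums of admissible operators applied to $z^n$ and $s^n$, and $f_c(z^n)=s^n+\beta$. Applying Lemma~\ref{smooth} again, we find that
\begin{equation}
(1-P)z^n,\quad(1-P)f_c(z^n),\quad(1-P)z^{n+1},\quad(1-P)Y^{n+1}\quad\text{are negligible}.
\label{resolved}
\end{equation}
These bounds do not depend on the size of the error accumulated in Eq.~(\ref{ind}).

\emph{Errors are not amplified.} Define
\[
H(y)=(1-a^2\Lambda A)y-A^{1/2}\big[Pf_c(u_{\rm av}+PA^{1/2}y)-\beta\big].
\]
Since $P\beta=\beta$, Eq.~(\ref{step}) says that $y^{n+1}=PH(y^n)$ up to a negligible error. The Jacobian of $H$ is
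\[
1-a^2\Lambda A-A^{1/2}PBPA^{1/2},
\]
where $B$ is diagonal with entries in $[0,S]$. It is symmetric and lies between $1-A(S+a^2\Lambda)\ge0$ and $1$. So $H$ does not increase distances. Furthermore,
\[
H(Y^n)-Y^{n+1}=A^{1/2}\big[f_c(z^n)-Pf_c(Pz^n)\big]
\]
is negligible by Eq.~(\ref{resolved}). Together with the bound on $(1-P)Y^{n+1}$, this yields
\[
\|y^{n+1}-Y^{n+1}\|\le\|y^n-Y^n\|+\eta .
\]
The bound $\|U^{n+1}-z^{n+1}\|\le(n+2)\eta$ follows as it did for $\hat U^n$. Resetting the mean cannot increase this distance, because $z^{n+1}$ has mean $u_{\rm av}$.

\emph{The defect and the energy.} By Eq.~(\ref{aux}), $z^{n+1}-\Phi(z^n)=A[b(\hat U^n)-b(z^n)]$. The Lipschitz bounds on $b$ and $\Phi$ then give
\begin{equation}
\|U^{n+1}-\Phi(U^n)\|\le5(n+2)\eta\le e^{-L^2/4}.
\label{defect}
\end{equation}
If the method stops, then $\|U^n-\Phi(U^n)\|\le\delta$, and the constant continuation satisfies (a)--(c). Otherwise $\|U^{n+1}-U^n\|>\delta/2\ge e^{-L}/2$, so that $\|\Phi(U^n)-U^n\|\ge0.9\,\|U^{n+1}-U^n\|$. On the set considered, $E$ has Lipschitz constant $e^{CL}$. Equations~(\ref{decay}) and (\ref{defect}) give
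\[
E(U^{n+1})-E(U^n)\le-0.4\,S\|U^{n+1}-U^n\|^2+e^{CL-L^2/4}\le-\frac S4\|U^{n+1}-U^n\|^2 .
\]
This closes the induction and proves (b) and (c). Property (a) holds by construction.

\subsection{The cost}

At a single time, the number of hot cubes is easily bounded by the energy. The tree, however, remembers a long interval of time. We must show that the interfaces cannot visit too many cubes during that interval.

Fix a cube $Q$ of side $\ell$, and put $R=L^9\ell$ and $\omega_x=e^{-{\rm dist}(x,Q)/R}$. A bar denotes the average over the two ends of an edge. Let $\|\cdot\|_\omega$ and $E_\omega$ be the norm and the energy with weight $\omega$ on sites and $\bar\omega$ on edges.

\begin{lemma}\label{local}
If $\kappa\le\ell^2$, then $E_\omega(\Phi(u))\le(1+\kappa/\ell^2)E_\omega(u)$ for every $u$.
\end{lemma}

\noindent\emph{Proof.} Let $v$ and $\mu$ be as in Eq.~(\ref{scheme}), and let $w=v-u$. We use the product rule $\nabla(\omega\mu)=\bar\omega\nabla\mu+\bar\mu\nabla\omega$ and the bound $|\nabla\omega|\le\bar\omega/R$. The two parts of Eq.~(\ref{scheme}) give, respectively,
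\begin{align*}
\langle\omega\mu,w\rangle&\le-\kappa\|\nabla\mu\|_\omega^2+C\kappa R^{-1}\|\mu\|_\omega\|\nabla\mu\|_\omega,\\
\langle\omega\mu,w\rangle&\ge E_\omega(v)-E_\omega(u)+\tfrac S2\|w\|_\omega^2-Ca^2R^{-1}\|w\|_\omega\|\nabla v\|_\omega .
\end{align*}
In the last term we use $\|w\|_\omega=\kappa\|\Lambda\mu\|_\omega\le C\kappa\|\nabla\mu\|_\omega$. Young's inequality then gives
\[
E_\omega(v)-E_\omega(u)+\tfrac S2\|w\|_\omega^2\le C\kappa R^{-2}\big(\|\mu\|_\omega^2+a^4\|\nabla v\|_\omega^2\big).
\]
By Eq.~(\ref{pot}) and the definition of $\mu$, the expression in parentheses is at most
\[
C\big(a^2E_\omega(v)+SE_\omega(u)+S^2\|w\|_\omega^2\big).
\]
Since $\kappa R^{-2}=L^{-18}\kappa/\ell^2\le L^{-18}$ and $a,S\le L$, the term in $w$ is absorbed on the left and the claim follows. $\square$

Consider a block of at most $\lceil\ell^2/\kappa\rceil$ consecutive times, starting at $m_0$. If $\kappa\ge\ell^2$, it is a single time. Otherwise we iterate Lemma~\ref{local}, allowing for the defects in Eq.~(\ref{defect}). In both cases, throughout the block,
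\[
E_\omega(U^m)\le e\,E_\omega(U^{m_0})+L^{-6}.
\]
Suppose that $E_\omega(U^{m_0})\le L^{-6}$. On $Q^+$ we have $\omega\ge1/e$, so by Eq.~(\ref{pot}) every value of $U^m$ there is within $CL^{-3}$ of a well. Neighboring sites cannot be in different wells, since their edge alone would carry an energy of order $a^2\ge1$. As $Q^+$ is connected, Eq.~(\ref{pot}) gives
\begin{equation}
\min_{\sigma=\pm1}\|U^m-\sigma\|_{Q^+}\le CL^{-3}\le L^{-2}.
\label{small}
\end{equation}
The weights of all the cubes of side $\ell$ sum to at most $L^C$ at each site. Hence Eq.~(\ref{small}) holds throughout the block for all but $L^CE(U^{m_0})$ of these cubes.

We can now count the cubes of side $\ell$ in $\mathcal T_n$. Suppose first that $W(\ell)+1\le n/4$. The interval $[n-W(\ell)-1,n]$ is covered by $L^{18}+2$ blocks, all starting no earlier than $3n/4$. So at most $L^CE(U^{\lceil3n/4\rceil})$ cubes violate Eq.~(\ref{small}) during it. Any other cube can be hot only if its sign changes between two steps, which requires $\|U^m-U^{m-1}\|_{Q^+}\ge1$. Each site lies in at most $L^C$ of the sets $Q^+$. Summing (b) over the interval shows that these cubes also number at most $L^CE(U^{\lceil3n/4\rceil})$.

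If $W(\ell)+1>n/4$, we count all $(2N/\ell)^d$ cubes. In this case either $n\le10L^{18}$ or $\ell^2\ge n\kappa/(8L^{18})$. Adding over the at most $CL$ values of $\ell$, we obtain
\begin{equation}
|\mathcal T_n|\le L^C\Big[E\big(U^{\lceil3n/4\rceil}\big)+N^d(1+n\min\{\kappa,1\})^{-d/2}\Big].
\label{size}
\end{equation}

It remains to count the work of step $n$. The inputs $y^n$, $U^n$ and $U^{n-1}$ are stored on $\mathcal T_{n-1}$ and $\mathcal T_{n-2}$, the initial trees being full. After one upward pass, each test of Eq.~(\ref{cold}) costs $L^C$. We find the hot cubes from the root down, testing only children of hot cubes. Each cube of $\mathcal T_{n-1}$ carries the last time at which it was hot, and $\mathcal T_n$ is obtained by adding the hot cubes and removing the expired ones.

On a leaf of side $\ell\ge2$ we showed that $|\hat U^n-\sigma|\le3L^{-2}$. So $f(\hat U^n)$ is there a polynomial of degree $3p$, and its projection is computed exactly in $L^C$ operations from tabulated power sums. On single sites $f$ is evaluated directly. Lemma~\ref{fast} handles the rest of Eq.~(\ref{step}). The total is
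\[
L^C\big(1+|\mathcal T_n|+|\mathcal T_{n-1}|+|\mathcal T_{n-2}|\big).
\]
Since $3(n-2)/4\ge n/2$ for $n\ge6$, Eq.~(\ref{size}) and the decay of the energy give Eq.~(\ref{cost}). For $n<6$ the last term of Eq.~(\ref{cost}) covers the full tree. The preparation consists of the tables and of $y^0$. This proves (d) and completes the proof of the theorem. $\square$

\subsection{One, two and three dimensions}\label{dims}

Fix $M$ and $a$, and let $n_*$, $1/\delta$, $1/K$ and $E(U^0)$ be at most powers of $N$. Then $L=O(\log N)$. Phase separated states with bounded interfacial area have $F=O(\varepsilon)$, that is, $E=O(N^{d-1})$. Once the solution has reached this energy at a time $n_0$, and $n\ge2n_0$ with $n\min\{\kappa,1\}\ge N^{2/d}$, the costs per step are as follows, up to powers of $\log N$.

\begin{center}
\begin{tabular}{lccc}
\hline
 & 1D & 2D & 3D\\
\hline
Any scheme on the uniform grid & \ $N$\ & \ $N^2$\ & \ $N^3$\ \\
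Present method & $1$ & $N$ & $N^2$\\
\hline
\end{tabular}
\end{center}

The same orders hold if $a$ grows like a power of $\log N$. In 2D and 3D with $K\ge h^2$, the initial layer sums to at most $CN^d\log(1+n_*)$. A whole run, including the spinodal stage, then costs at most
\[
L^C\Big(N^d+n_*+\sum_{n<n_*}E(U^n)\Big)
\]
operations, in place of $n_*N^d$.

Property (c) bounds the error committed in each step. Spinodal decomposition amplifies any such error, including the rounding errors of a uniform grid computation. If the uniform grid scheme amplifies these perturbations by at most a factor $\Gamma$ over the run, then the two computations differ by at most $n_*\Gamma\delta$. Compensating for this affects the cost only through $\log\Gamma$.

The method also applies to the pure quartic potential of Ref.~\cite{MS}. Start with $M\ge\max|U^0|$. Whenever $\max|U^{n+1}|>M$, discard that step, double $M$ and restart from $U^n$. The check has to be made only on hot cubes of side two. Accepted steps never use the continuation of $V$, so (a)--(c) hold for the quartic with the current value of $S$. The doubling ends once $V(M)>E(U^0)$, by (b). Each restart brings a new preparation and a new initial layer, and the cost depends polynomially on the final $M$. Thus, for the pure quartic, stability is unconditional, while the saving requires the amplitude to remain moderate. We do not prove such an amplitude bound.

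\section{Conclusion}

We have constructed a finite difference method for the CH equation with free boundary conditions that conserves mass exactly and is gradient stable for every time step. It follows the uniform grid scheme to any tolerance, at a cost governed by the free energy instead of the volume. Small local energy makes the bulk nearly polynomial, the contractive part of the splitting keeps coarsening errors from growing, and a weighted energy inequality limits the region that the interfaces can visit. None of these arguments needs the interfaces to be smooth.

The result is asymptotic. The powers of $L$ were chosen to simplify the proofs and are far too large for practical use, and we report no simulations. The method also inherits the first order accuracy in time of Eq.~(\ref{scheme}). Lowering these powers and extending the bound to schemes of higher order remain open.

\end{document}
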